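\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the maximal number of cusps of a 3R robot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the meridian section of the workspace of a serial robot with three revolute joints has at most ten cusps, and that ten cusps occur for an open set of robots. We also construct planar parallel manipulators of type 3-RPR with at least fourteen cusps in a slice of the joint space.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

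A \emph{3R robot} is a chain of three rigid links in $\R^3$, each turning about an axis fixed in the previous link (the first axis is fixed in space). Let $R_x$ and $R_z$ denote rotations about the coordinate axes. In the Denavit--Hartenberg parameters $a_1,a_2,a_3,d_2,d_3,\alpha_1,\alpha_2$, the end point of the robot is
$$
 P=R_z(\theta_1)\big((a_1,0,0)+R_x(\alpha_1)R_z(\theta_2)F(\theta_3)\big),
$$
where $\theta_1,\theta_2,\theta_3$ are the joint angles and
$$
 F(\theta)=(a_2,0,d_2)+R_x(\alpha_2)(a_3\cos\theta,\,a_3\sin\theta,\,d_3).
$$
The cylindrical coordinates $\rho$ and $z$ of $P$ do not depend on $\theta_1$, so we obtain a map of the torus
$$
 \Phi:\T^2\to\R^2,\qquad (\theta_2,\theta_3)\mapsto(\rho^2,z).
$$

The \emph{multiplicity} of an analytic map from a surface to $\R^2$ at a point is the dimension of the local algebra of the fiber through this point. We call the image of a point of multiplicity three a \emph{cusp}. It is \emph{ordinary} if the germ at this point is equivalent to $(x,y)\mapsto(x,y^3+xy)$. The cusps of a robot are the cusps of $\Phi$. They are the positions of the end point at which three solutions of the inverse kinematic problem merge.

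By going around an ordinary cusp, a robot passes from one inverse kinematic solution to another without meeting a singularity \cite{EW}. For generic 3R robots such a passage is possible only when there is a cusp \cite{SSCCW}. For this reason the number of cusps is the basic invariant used to classify 3R robots; see the survey \cite{WC}. The classification has been pursued mainly for orthogonal robots ($\alpha_1,\alpha_2=\pm\pi/2$), by means of computer algebra. One finds $0$, $2$ or $4$ cusps when $d_3=0$ \cite{CR,B}, and up to $8$ when $d_3\ne0$ \cite{B}. To our knowledge, eight is the largest number reported for any 3R robot, and the maximum was not known. We determine it here.

\begin{theorem}\label{th:3R}\leavevmode
\begin{enumerate}
\item[(a)] Any 3R robot has at most $10$ cusps.
\item[(b)] If its first two axes are perpendicular, it has at most $8$ cusps.
\item[(c)] The robot with
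$$
 (a_1,a_2,a_3)=(47,43,45),\quad d_2=d_3=0,\quad
 \cos\alpha_1=\tfrac13,\quad \sin\alpha_2=\tfrac{43}{47}\sqrt{\tfrac{44}{45}}
$$
and $0<\alpha_1,\alpha_2<\pi/2$ has exactly $10$ cusps, all of them ordinary. So does every robot with sufficiently close parameters.
\end{enumerate}
\end{theorem}

\begin{remark*}
The cusps of a general 3R robot correspond to the real zeros of a trigonometric polynomial of degree six (see \eqref{eq:f}), so the complex count is twelve. Part (a) says that this count is never attained over $\R$, as in Klein's theorem on real inflection points of plane curves \cite{K}. Part (b) shows that ten cusps cannot be found among orthogonal robots.
\end{remark*}

The same question arises for the \emph{3-RPR manipulator}. It consists of a fixed triangle $0,A_2,A_3$ in $\C$ and a moving copy of a triangle $0,B_2,B_3$, whose corresponding vertices are joined by legs of variable length. If the length $\rho_1$ of the first leg is fixed, the squared lengths of the other two legs define the map
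$$
 \Psi(u,v)=\big(|\rho_1u+B_2v-A_2|^2,\ |\rho_1u+B_3v-A_3|^2\big),\qquad |u|=|v|=1,
$$
from the torus to a slice of the joint space. In general its cusps are found from an equation of degree $24$. Slices with $8$ cusps appear in \cite{ZWC} and slices with $10$ cusps in \cite{MRCW}. The latter is the largest number that we know of.

\begin{theorem}\label{th:RPR}
For a non-empty open set of parameters $A_2,A_3,B_2,B_3,\rho_1$, the map $\Psi$ has at least $14$ ordinary cusps.
\end{theorem}

We do not know whether $14$ is the maximum for 3-RPR manipulators.

Both proofs use Whitney's criterion \cite{W} in the following form. Let $E(t,X,Y)$ be a smooth function, and let $\nabla$ be the gradient in $(X,Y)$. Suppose that at some point
\begin{equation}\label{eq:W}
 E=E_t=E_{tt}=0,\qquad E_{ttt}\ne0,\qquad \det(\nabla E,\nabla E_t)\ne0 .
\end{equation}
Then the surface $E=0$ is smooth at this point, and its projection to the $(X,Y)$-plane has an ordinary cusp there. Ordinary cusps persist under $C^\infty$-small perturbations of a map.

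\section{A bound for the number of real zeros of a trigonometric polynomial}

Zeros of trigonometric polynomials are counted in $\R/2\pi\Z$, without multiplicities.

\begin{lemma}\label{lem:gap}
Let $f(t)=\sum_{|k|\le n}c_ke^{ikt}$, $n\ge3$, be a real trigonometric polynomial such that $c_{n-1}=0$, $c_{n-2}\ne0$, and $|c_{n-2}|\ge n|c_n|$. Then $f$ has at most $2n-2$ zeros.
\end{lemma}

\begin{proof}
If $c_n=0$, then $f$ has degree $n-2$ and we are done. Otherwise let $z_1,\dots,z_{2n}$ be the roots of $\sum c_kz^{n+k}$. Since $c_{-k}=\bar c_k$, they are non-zero and their set is invariant under $z\mapsto1/\bar z$. Thus if one root is off the unit circle, then at least two are, and the bound follows.

Suppose that all roots are on the unit circle. By Newton's identities,
$$
 \big|z_1^2+\dots+z_{2n}^2\big|=2\,|c_{n-2}/c_n|\ge2n .
$$
Hence $z_1^2=\dots=z_{2n}^2$, and $f$ has at most two zeros.
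\end{proof}

\begin{lemma}\label{lem:astroid}\leavevmode
\begin{enumerate}
\item[(a)] Let $Q$ be a positive definite quadratic form on $\R^2$, and let $g$ be a real trigonometric polynomial of degree at most $3$. Then $Q(\cos^3t,\sin^3t)+g(t)$ has at most $10$ zeros.
\item[(b)] Let $\ell$ be a non-constant affine function on $\R^2$. Then $\ell(\cos^3t,\sin^3t)$ has at most $4$ zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
$$
 8\cos^3t=e^{3it}+3e^{it}+3e^{-it}+e^{-3it},\qquad
 8\sin^3t=i\,(e^{3it}-3e^{it}+3e^{-it}-e^{-3it}).
$$
If $Q=q_{11}x^2+2q_{12}xy+q_{22}y^2$, then the function in (a) has coefficients
$$
 64c_6=q_{11}-q_{22}+2iq_{12},\qquad c_5=0,\qquad 64c_4=6(q_{11}+q_{22}).
$$
Since $|64c_6|^2=(q_{11}+q_{22})^2-4(q_{11}q_{22}-q_{12}^2)$, we obtain $c_4>6|c_6|$. If $\ell=l_0+l_1x+l_2y$, then the function in (b) has $8c_3=l_1+il_2$, $c_2=0$, and $8c_1=3(l_1-il_2)$. It remains to apply Lemma \ref{lem:gap} with $n=6$ and $n=3$.
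\end{proof}

\section{Proof of Theorem \ref{th:3R}}

Write $a=a_1$, $\alpha=\alpha_1$, and $F=(F_1,F_2,F_3)$. The functions $\xi=|F|^2$ and $w=F_3$ are trigonometric polynomials in $\theta_3$ of degree at most one. Setting $u+iv=e^{i\theta_2}(F_1+iF_2)$, we have
\begin{equation}\label{eq:fk}
 \rho^2+z^2=a^2+2au+\xi,\qquad z=v\sin\alpha+w\cos\alpha .
\end{equation}

Suppose first that $a\sin\alpha=0$. Then one of the equations \eqref{eq:fk} involves only $\theta_3$ and has degree at most one, and the other has degree at most one in $\theta_2$. So the multiplicity of an isolated solution is a product of two numbers from $\{1,2\}$, and there are no cusps. From now on we assume that $a\sin\alpha\ne0$.

The elimination of $\theta_2$ from \eqref{eq:fk} goes back to Pieper \cite{P}. The resulting equation was interpreted as an intersection of two conics by Smith and Lipkin \cite{SL} and by Thomas \cite{T}. We use a version of this interpretation in which a fixed ellipse meets a variable circle. Put
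\begin{equation}\label{eq:gamma}
 \gamma(\theta_3)=\Big(\frac{\xi}{2a},\ \frac{w}{\sin\alpha}\Big),\qquad
 C=(X,Y)=\Big(\frac{\rho^2+z^2+a^2}{2a},\ z\cot\alpha\Big).
\end{equation}

\begin{lemma}\label{lem:circle}
Fix $(\rho^2,z)$, and let $E(\theta_3)=|\gamma(\theta_3)-C|^2-\rho^2$. A value of $\theta_3$ at which $F_1+iF_2\ne0$ extends to a solution of \eqref{eq:fk} if and only if it is a zero of $E$. In this case $\theta_2$ is unique, and the multiplicity of $\Phi$ at the solution is the order of the zero of $E$.
\end{lemma}

\begin{proof}
Let $\gamma=(x,y)$. The system \eqref{eq:fk} reads
\begin{equation}\label{eq:UV}
 e^{i\theta_2}(F_1+iF_2)=U+iV,\qquad U=X-a-x,\quad V=\frac z{\sin\alpha}-y\cos\alpha .
\end{equation}
The equality of arguments expresses $\theta_2$ as an analytic function of the other variables. The equality of moduli is $U^2+V^2-(\xi-w^2)=0$. Its left-hand side is $E$, because
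$$
 U^2-\xi=(x-X)^2-\rho^2-z^2,\qquad V^2+w^2=(y-Y)^2+z^2. \qedhere
$$
\end{proof}

A solution at which $F_1+iF_2=0$ is not isolated, since $\theta_2$ is then arbitrary. Hence every cusp comes from a zero of $E$ of order exactly three.

By the singular value decomposition, after a shift $t=\theta_3-\mathrm{const}$ we may write
$$
 \gamma(t)=\gamma_0+p\cos t\;e_1+q\sin t\;e_2,
$$
where $p,q\ge0$ and $e_1,e_2$ is an orthonormal basis of $\R^2$. If $p=q$, then $E$ has degree at most one. If $pq=0$, then $E$ is a polynomial of degree at most two in $\cos t$ or in $\sin t$. In neither case can it have a zero of order three. So we assume that $pq\ne0$ and $\delta:=p^2-q^2\ne0$.

If $E$ has a zero of order three at $t$, then $\rho\ne0$, and the circle with center $C$ and radius $\rho$ is the osculating circle of the ellipse $\gamma$ at $\gamma(t)$. The center $C(t)=(X(t),Y(t))$ and the radius $r(t)$ of this circle are given by
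\begin{equation}\label{eq:evolute}
 C(t)=\gamma_0+\frac\delta p\cos^3t\;e_1-\frac\delta q\sin^3t\;e_2,\qquad
 r(t)^2=\frac{(p^2\sin^2t+q^2\cos^2t)^3}{p^2q^2}.
\end{equation}

Let $\cos\alpha=0$. Then $Y(t)=0$ by \eqref{eq:gamma}, which leaves at most four values of $t$ by Lemma \ref{lem:astroid}(b). Each of them determines $\rho^2=r(t)^2$ and $z^2=2aX(t)-a^2-r(t)^2$, so it gives at most two cusps. This proves Part (b).

Now let $\cos\alpha\ne0$, and set $\lambda=\tan^2\alpha$. Then $X,Y$ are global coordinates on the target of $\Phi$, with $z=Y\tan\alpha$ and $\rho^2=2aX-a^2-\lambda Y^2$. Thus a cusp is determined by $t$, and $t$ is a zero of
\begin{equation}\label{eq:f}
 f(t)=r(t)^2+\lambda Y(t)^2-2aX(t)+a^2 .
\end{equation}
Expanding $r(t)^2=|C(t)-\gamma(t)|^2$ and using $\cos^4t-\sin^4t=\cos2t$, we find
$$
 r(t)^2=\frac{\delta^2}{p^2}\cos^6t+\frac{\delta^2}{q^2}\sin^6t
        -2\delta\cos2t+p^2\cos^2t+q^2\sin^2t .
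$$
The functions $X(t)$ and $Y(t)$ are affine in $(\cos^3t,\sin^3t)$, and $\lambda>0$. Therefore $f$ has the form considered in Lemma \ref{lem:astroid}(a). It has at most ten zeros, and Part (a) follows.

For Part (c) we need a converse statement.

\begin{lemma}\label{lem:converse}
Let $a\sin\alpha\cos\alpha\ne0$ and $pq\delta\ne0$. Any simple zero of $f$ at which $F_1+iF_2\ne0$ gives an ordinary cusp. Distinct zeros give distinct cusps.
\end{lemma}

\begin{proof}
Let $t_0$ be such a zero. In the coordinates $X,Y$ we have
$$
 E(t,C)=|\gamma(t)-C|^2+\lambda Y^2-2aX+a^2 ,
$$
and along the curve $C=C(t)$ we have the identities $E=f(t)$ and $E_t=E_{tt}=0$. By \eqref{eq:UV}, near $(t_0,C(t_0))$ the surface $E=0$ is identified with an open subset of $\T^2$, and its projection to the $(X,Y)$-plane is identified with $\Phi$.

Differentiating the first identity, we obtain $\langle\nabla E,C'(t_0)\rangle=f'(t_0)\ne0$. The vector $C'(t_0)$ is thus non-zero, and it is normal to the ellipse. Hence $\nabla E$ is not parallel to $\nabla E_t=-2\gamma'(t_0)$. Differentiating $E_{tt}=0$, we obtain $E_{ttt}=2\langle\gamma''(t_0),C'(t_0)\rangle\ne0$. So \eqref{eq:W} holds. The last assertion follows from the injectivity of $t\mapsto C(t)$.
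\end{proof}

Consider the robot of Part (c). Here $F_1=43+45\cos\theta_3$ and $F_2=45\cos\alpha_2\sin\theta_3$ have no common zeros. Further,
$$
 \xi=a_2^2+a_3^2+2a_2a_3\cos\theta_3,\qquad w=a_3\sin\alpha_2\sin\theta_3 .
$$
So we may take $t=\theta_3$ and the standard basis for $e_1,e_2$, and then
$$
 \gamma_0=\Big(\frac{a_2^2+a_3^2}{2a},\,0\Big),\quad p=\frac{a_2a_3}{a}=\frac{1935}{47},\quad
 q^2=\frac{11}{10}\,p^2,\quad \delta=-\frac{p^2}{10},\quad \lambda=8 .
$$
With $c=\cos t$, formulas \eqref{eq:evolute} and \eqref{eq:f} give $1100f/p^2=h(c)$, where
\begin{align*}
 h(c)&=(10+c^2)^3+80(1-c^2)^3+\frac{220\,a}{p}\,c^3+\frac{1100\,(a^2-a_2^2-a_3^2)}{p^2}\\
     &=-79c^6+270c^4+\nu c^3+60c^2-\mu,
\end{align*}
$$
 \nu=\frac{220\cdot2209}{1935}=251.152\ldots,\qquad
 \mu=\frac{1100\cdot1665\cdot2209}{1935^2}-1080=0.539\ldots
$$
To two decimal places, we have
$$
\begin{array}{c|cccccc}
 c    & -1    & -0.9 & -0.5  & -0.2 & 0     & 1\\ \hline
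 h(c) & -0.69 & 0.13 & -1.29 & 0.28 & -0.54 & 501.61
\end{array}
$$
Also $h(c)\to-\infty$ as $c\to+\infty$. Thus all six roots of $h$ are real and simple, and five of them lie in $(-1,1)$. Hence $f$ has ten simple zeros, and Lemma \ref{lem:converse} yields ten ordinary cusps. They persist under small changes of the parameters, and by Part (a) there are no others. Theorem \ref{th:3R} is proved.

\begin{remark}
One can see where the ten cusps come from by looking at the degenerate robot with $a_1=2/\sqrt3$, $a_2=a_3=1$, $d_2=d_3=0$, and $\sin^2\alpha_1=\sin^2\alpha_2=5/8$. For this robot $12f=c^2(1+c)^3(3-c)$. So $f$ has a zero of order six at one vertex of the ellipse and double zeros at the two neighboring vertices.
\end{remark}

\section{Proof of Theorem \ref{th:RPR}}

We perturb a manipulator for which $d\Psi$ vanishes at three points. Two of these points will produce six cusps each, and the third will produce two. The notation of this section is independent of that of Section 3.

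The local models are the maps
$$
 M_H:\C\to\R^2,\qquad \zeta\mapsto\big(\Re H(\zeta),\,|\zeta|^2\big),
$$
where $H$ is a cubic polynomial. Let $G(r,\varphi)=\Re H(re^{i\varphi})$. By \eqref{eq:W}, the map $M_H$ has an ordinary cusp at any point with $r>0$ where
\begin{equation}\label{eq:G}
 G_\varphi=G_{\varphi\varphi}=0,\qquad G_{\varphi\varphi\varphi}\ne0,\qquad G_{r\varphi}\ne0 .
\end{equation}
Since $G_\varphi=-\Im(\zeta H'(\zeta))$, these conditions say that the point is a non-singular point of the curve $\Im(\zeta H'(\zeta))=0$ and a non-degenerate critical point of $|\zeta|^2$ on this curve.

\begin{lemma}\label{lem:models}\leavevmode
\begin{enumerate}
\item[(a)] For all $(k_1,k_2)$ in a non-empty open subset of $\C^2$, the map $M_H$ with $H=k_1\zeta+k_2\zeta^2+\frac23\zeta^3$ has at least six ordinary cusps.
\item[(b)] If $k^3\notin\R$, then the map $M_H$ with $H=k\zeta-\frac23\zeta^3$ has at least two ordinary cusps.
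\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to find one such pair. For small $\eta\ge0$, let $P_\eta(z)=z^3-(3+i\eta)z$, where $z=x+iy$, and let
$$
 \Gamma_\eta=\{\Im P_\eta=0\}=\{y(3x^2-y^2-3)=\eta x\}.
$$
The curve $\Gamma_0$ consists of a line and a hyperbola crossing at $(\pm1,0)$, and $(2,3)$ is a non-singular point of it. Choose $z_\eta\in\Gamma_\eta$ depending smoothly on $\eta$, with $z_0=2+3i$. Define $H$ by $H(0)=0$ and $\zeta H'(\zeta)=2\big(P_\eta(z_\eta+\zeta)-P_\eta(z_\eta)\big)$. We need six non-degenerate critical points of $D=|z-z_\eta|^2$ on $\Gamma_\eta$, with distinct positive critical values.

Two of them exist already for $\eta=0$, and so they persist. One is $(2,0)$, where $D=9$. The other is the point of the left branch of the hyperbola nearest to $z_0$. It is non-degenerate because this branch bounds a convex region not containing $z_0$. It is not the vertex $(-1,0)$, and its value lies in $(10,18)$. Indeed, on the left branch $D>9+1$ for $y<2$, and $D\ge(2+\sqrt{7/3})^2$ for $y\ge2$.

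Near $(\pm1,0)$ put $x=\pm1+\sqrt\eta\,x'$ and $y=\sqrt\eta\,y'$. As $\eta\to0^+$, in both cases $\Gamma_\eta$ tends to the hyperbola $6x'y'=1$. The functions $(D-10)/\sqrt\eta$ and $(D-18)/\sqrt\eta$ tend to $-2x'-6y'$ and $-6x'-6y'$ respectively. Each of these linear functions has two non-degenerate critical points on the hyperbola, with values of opposite signs. This gives the remaining four points.

(b) Let $\psi=\arg k$, so that $\psi\notin\frac\pi3\Z$. We have $G=|k|r\cos(\varphi+\psi)-\frac23r^3\cos3\varphi$, and the equation $G_\varphi=0$ becomes
$$
 2r^2\sin3\varphi=|k|\sin(\varphi+\psi).
$$
The open half-circle $\sin(\varphi+\psi)>0$ contains the closure of a component of the set $\sin3\varphi>0$. On this component the equation defines a function $r(\varphi)$ which tends to infinity at both ends. At its minimum we have $G_{\varphi\varphi}=0$ and
$$
 G_{\varphi\varphi\varphi}=-16r^3\sin3\varphi,\qquad G_{r\varphi}=4r^2\sin3\varphi,\qquad
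 G=\tfrac{16}3r^3\cos3\varphi .
$$
Thus \eqref{eq:G} holds. Moreover, $G\ne0$: otherwise $\cos3\varphi=\cos(\varphi+\psi)=0$, which forces $\psi\in\frac\pi3\Z$. Since $H$ is odd, the opposite point gives a different cusp.
\end{proof}

For $s=(\alpha,\beta)\in\R^2$ close to $s_0=(1,1)$ and $q=(x,y)\in\T^2=(\R/2\pi\Z)^2$, set
$$
 W(q)=e^{ix}+\beta e^{iy}+\alpha,\qquad N(q)=|W(q)|^2 .
$$
For $\tau=(\tau_1,\tau_2)$, consider the manipulator with
$$
 \rho_1=1,\quad A_2=-\alpha,\quad A_3=-\alpha e^{-i\tau_1},\quad
 B_2=\beta,\quad B_3=\beta e^{i(\tau_2-\tau_1)} .
$$
With $u=e^{ix}$ and $v=e^{iy}$, its map is $\Psi(q)=\big(N(q),N(q+\tau)\big)$. The function $N$ is even, so the involution $q\mapsto-q-\tau$ exchanges the two components of $\Psi$.

Let $\omega=e^{2\pi i/3}$ and $Z_0=(2\pi/3,-2\pi/3)$. The function $N$ has a non-degenerate maximum at $0$. The function $W$ has two zeros $\pm Z(s)$, where $Z(s_0)=Z_0$, and it is a local diffeomorphism near each of them. Differentiating $W(Z(s))=0$ at $s_0$, we get
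$$
 d\alpha+\bar\omega\,d\beta+i(\omega\,dZ_1+\bar\omega\,dZ_2)=0,
$$
where $Z=(Z_1,Z_2)$. Hence $s\mapsto Z(s)$ is a local diffeomorphism as well. We put $\tau=Z(s)+\sigma$ and regard $(s,\sigma)$, close to $(s_0,0)$, as the parameters. Both triangles are then isosceles, with the angle between the equal sides close to $2\pi/3$.

We study $\Psi$ near the points $q=0$ and $q=Z_0$. Since $2Z_0=-Z_0$ in $\T^2$, near each of them $w=W(q+\tau)$ is a local coordinate. The second component of $\Psi$ is $|w|^2$, and the first one is
\begin{equation}\label{eq:exp}
 m_0+m_1|w|^2+\Re\big(c_1w+c_2w^2+c_3w^3+c_4w^2\bar w\big)+O(|w|^4),
\end{equation}
with coefficients analytic in $(s,\sigma)$. We write $c_j$ for the coefficients near $0$ and $c'_j$ for those near $Z_0$.

\begin{lemma}\label{lem:unfold}\leavevmode
\begin{enumerate}
\item[(a)] At $(s_0,0)$ we have $c_3=\frac23$, $c_3'=-\frac23$, and $c_j=c_j'=0$ for $j=1,2,4$.
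\item[(b)] The map $(s,\sigma)\mapsto(c_1,c_2)\in\C^2$ is a local diffeomorphism at $(s_0,0)$.
\item[(c)] We have $c_1'=K(c_2)+O(|c_1|+|c_2|^2)$, where $K$ is an $\R$-linear automorphism of $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $s=s_0$ we have $N=3+2\Re S$, where $S(q)=e^{ix}+e^{-iy}+e^{i(y-x)}$. Since $S(q\pm Z_0)=\omega^{\pm1}S(q)$, we obtain
\begin{align*}
 N(q)&=9-2N(q+Z_0)-2\sqrt3\,\Im S(q),\\
 N(q+Z_0)&=N(q-Z_0)-2\sqrt3\,\Im S(q).
\end{align*}
Next, $\Im S=\frac12xy(y-x)+O(|q|^5)$ and $W(q\pm Z_0)=i(\omega^{\pm1}x+\omega^{\mp1}y)+O(|q|^2)$. Therefore
$$
 \Re\big(W(q\pm Z_0)^3\big)=\mp3\sqrt3\,\Im S(q)+O(|q|^4).
$$
Thus, up to $O(|w|^4)$, the expression \eqref{eq:exp} equals $9-2|w|^2+\frac23\Re w^3$ near $0$ and $|w|^2-\frac23\Re w^3$ near $Z_0$.

(b) Near $0$, the point $w=0$ is $q=-\sigma$, and $c_1$ represents the differential of $N$ at this point. Since $0$ is a non-degenerate critical point of $N$, the coefficient $c_1$ vanishes identically for $\sigma=0$, and $\partial c_1/\partial\sigma$ is invertible. It remains to show that $\partial c_2/\partial s$ is invertible.

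For $\sigma=0$, the quadratic parts of $-N(q)$ and of $|w|^2$ at $q=0$ are
\begin{align*}
 Q_1&=(\alpha+\beta)x^2-2\beta xy+\beta(1+\alpha)y^2,\\
 Q_2&=x^2+(\alpha^2-1-\beta^2)xy+\beta^2y^2,
\end{align*}
and $c_2$ represents the class of $-Q_1$ modulo $Q_2$. We have
$$
 Q_1-(\alpha+\beta)Q_2=3(\beta-\alpha)\,xy-3(\beta-1)\,y^2+O(|s-s_0|^2).
$$
The forms $xy$ and $y^2$ are independent modulo $Q_2$, so $\partial c_2/\partial s$ is invertible.

(c) Near $Z_0$, the point $w=0$ is $q=-2Z(s)-\sigma$. It differs from the non-degenerate minimum $Z(s)$ of $N$ by $-3(Z(s)-Z_0)-\sigma$. To first order, $c_1'$ is an invertible linear function of this difference. By the proof of (b), we have $\sigma=O(|c_1|)$, and $s-s_0$ is an invertible linear function of $c_2$ up to $O(|c_1|+|c_2|^2)$. Since $s\mapsto Z(s)$ is a local diffeomorphism, the assertion follows.
\end{proof}

Choose $(k_1,k_2)$ in the open set of Lemma \ref{lem:models}(a) so that $k=K(k_2)$ satisfies $k^3\notin\R$. By Lemma \ref{lem:unfold}, for small $\varepsilon>0$ there are parameters $(s,\sigma)=(s_0,0)+O(\varepsilon)$ with
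$$
 c_1=\varepsilon^2k_1,\qquad c_2=\varepsilon k_2,\qquad c_1'=\varepsilon k+O(\varepsilon^2).
$$
For these parameters $c_4$, $c_2'$ and $c_4'$ are $O(\varepsilon)$. The terms $m_0+m_1|w|^2$ in \eqref{eq:exp} can be removed by an affine change of coordinates in the target.

Near $q=0$ we substitute $w=\varepsilon\zeta$ and divide the two components of the map by $\varepsilon^3$ and $\varepsilon^2$. Near $q=Z_0$ we substitute $w=\varepsilon^{1/2}\zeta$ and divide them by $\varepsilon^{3/2}$ and $\varepsilon$. As $\varepsilon\to0$, the resulting maps converge, with all derivatives on compact sets, to the maps of Lemma \ref{lem:models}(a) and (b) respectively.

Hence, for small $\varepsilon$, the map $\Psi$ has six ordinary cusps near the point $(9,0)$ of the target and two near $(0,0)$. The involution $q\mapsto-q-\tau$ provides six more near $(0,9)$. These fourteen cusps persist under small changes of $A_2,A_3,B_2,B_3,\rho_1$, which proves Theorem \ref{th:RPR}.

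\begin{thebibliography}{99}

\bibitem{B} M.~Baili, \emph{Analyse et classification de manipulateurs 3R \`a axes orthogonaux}, Ph.D. thesis, \'Ecole Centrale de Nantes, 2004.

\bibitem{CR} S.~Corvez, F.~Rouillier, \emph{Using computer algebra tools to classify serial manipulators}, Automated Deduction in Geometry (ADG 2002), Springer, 2004, 31--43.

\bibitem{EW} J.~El Omri, P.~Wenger, \emph{How to recognize simply a non-singular posture changing 3-DOF manipulator}, Proc. 7th Int. Conf. on Advanced Robotics, 1995, 215--222.

\bibitem{K} F.~Klein, \emph{Eine neue Relation zwischen den Singularit\"aten einer algebraischen Curve}, Math. Ann. \textbf{10} (1876), 199--209.

\bibitem{MRCW} G.~Moroz, F.~Rouillier, D.~Chablat, P.~Wenger, \emph{On the determination of cusp points of 3-RPR parallel manipulators}, Mech. Mach. Theory \textbf{45} (2010), 1555--1567.

\bibitem{P} D.~L.~Pieper, \emph{The kinematics of manipulators under computer control}, Ph.D. thesis, Stanford University, 1968.

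\bibitem{SSCCW} D.~H.~Salunkhe, C.~Spartalis, J.~Capco, D.~Chablat, P.~Wenger, \emph{Necessary and sufficient condition for a generic 3R serial manipulator to be cuspidal}, Mech. Mach. Theory \textbf{171} (2022), 104729; arXiv:2202.08686.

\bibitem{SL} D.~R.~Smith, H.~Lipkin, \emph{Analysis of fourth order manipulator kinematics using conic sections}, Proc. IEEE Int. Conf. on Robotics and Automation, 1990, 274--278.

\bibitem{T} F.~Thomas, \emph{A distance geometry approach to the singularity analysis of 3R robots}, J. Mechanisms Robotics \textbf{8} (2016), 011001.

\bibitem{WC} P.~Wenger, D.~Chablat, \emph{A review of cuspidal serial and parallel manipulators}, arXiv:2210.05204.

\bibitem{W} H.~Whitney, \emph{On singularities of mappings of Euclidean spaces. I. Mappings of the plane into the plane}, Ann. of Math. \textbf{62} (1955), 374--410.

\bibitem{ZWC} M.~Zein, P.~Wenger, D.~Chablat, \emph{Singular curves in the joint space and cusp points of 3-RPR parallel manipulators}, Robotica \textbf{25} (2007), 717--724; arXiv:0711.0574.

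\end{thebibliography}

\end{document}
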